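\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\K}{\mathrm K}
\newcommand{\uK}{\underline{\mathrm K}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[A range theorem for algebras with the ideal property]{A Range Theorem for Inductive Limit $C^*$-algebras with the Ideal Property}
\author{Claude}
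\date{Autonomous unpublished manuscript}

\begin{abstract}
Gong, Jiang and Li classified the AHD algebras with the ideal property by an invariant built from total $\K$-theory, traces and unitary groups, and left its range open. We determine the range for the $\cZ$-stable algebras in this class. It is subject to a condition on the extension of traces which is automatic for simple algebras and for algebras of real rank zero.
\end{abstract}

\maketitle

\section{Introduction}

To obtain a list of $C^*$-algebras from a classification theorem, one must know which values the invariant takes. For AF algebras the answer is the theorem of Effros, Handelman and Shen (\cite{ehs}), and it has been extended in two directions. For algebras of real rank zero, Elliott described the ordered $\K_*$-groups (\cite{ell}), and Eilers and Toms described the $\K$-theory with coefficients of AD algebras (\cite{et}). For simple algebras, where traces have to be taken into account, Thomsen realized all metrizable Choquet simplices (\cite{th1}), and Villadsen found the range of the Elliott invariant for AH algebras of slow dimension growth (\cite{vi}).

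Both kinds of algebra have the \emph{ideal property}: every closed ideal is generated by its projections. Gong, Jiang and Li (\cite{gjl1}) unified the two classifications by classifying the AHD algebras with this property. An AHD algebra is an inductive limit of a sequence of finite direct sums of corners of matrix algebras over
\begin{equation}\label{blocks}
C[0,1],\qquad C(\TT),\qquad \II_n^\sim,\qquad C(Y_n),
\end{equation}
where $\II_n^\sim=\{f\in C([0,1],M_n)\mid f(0),f(1)\in\CC1\}$ and $Y_n$ is a circle with a disc attached in degree $n$. The class contains all AH algebras with the ideal property and no dimension growth (\cite{gjlp}, \cite[1.6]{gjl1}). The invariant $\Inv(A)$ consists of the scaled ordered total $\K$-theory of $A$ and, for each projection $p$, the space $\Aff T(pAp)$ and a quotient of the unitary group of $pAp$, together with the maps induced by inclusions of corners. The unitary groups cannot be omitted, even for A$\TT$ algebras (\cite{gjl2}).

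The range of $\Inv$ is left open in the introduction of \cite{gjl1}. It is suggested there that the range may contain the invariant of every separable, stably finite, $\cZ$-stable algebra with the ideal property for which $\K_*$ is a Riesz group and extreme traces of corners induce extreme states on $\K_0$.

In this paper we compute the range on the $\cZ$-stable AHD algebras with the ideal property. These are exactly the members of the class with no elementary subquotient; we do not treat the others. There is no restriction on the ideal lattice, on torsion, or on the trace simplices. The answer (Definition \ref{adm} and Theorem \ref{main}) is as follows. Total $\K$-theory must respect the lattice of ideals. The cones of traces must be those of an AF algebra with the same ideal lattice. The pairing must satisfy Villadsen's conditions on each corner, and a trace on an ideal must extend to a larger ideal as soon as its functional on $\K_0$ does. The unitary data are arbitrary.

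We prove a local factorization property, of the kind introduced by Shen, for $\K$-theory and for traces, and then realize the resulting inductive system by $*$-homomorphisms. The main difficulty lies with the traces. An inequality which holds on a large ideal has to be achieved at a finite stage by a perturbation which is small on each of several smaller ideals, and the norms involved are not equivalent. Lemma \ref{local} does this.

We finish with an algebra which has all the properties listed in \cite{gjl1}, has $\K_0=\QQ^2$ and $\K_1=0$, and violates only the extension condition. Obstructions of a $\K$-theoretic nature to being AHD are studied in \cite{aegl}.

\section{Building blocks}

Dimension groups are countable throughout. If $D$ is one and $e\in D^+$, we write $I(e)$ for the order ideal generated by $e$, and call such ideals \emph{principal}. We write $I^*$ for the cone of positive homomorphisms $I\to\RR$, with the topology of pointwise convergence.

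A \emph{frame} in $D$ is a finite family $(e_i)$ of nonzero positive elements, repetitions being allowed. We put $I_i=I(e_i)$, and $e_F=\sum_{i\in F}e_i$ for a set $F$ of indices. A \emph{refinement} is a frame $(e'_j)$ together with integers $a_{ji}\ge0$, the \emph{multiplicities}, such that $e_i=\sum_ja_{ji}e'_j$. The \emph{descendants} of $F$ are the indices $j$ with $a_{ji}>0$ for some $i\in F$. We use the following facts (\cite{ehs}, \cite{go}).
\begin{enumerate}[(F1)]
\item Given finitely many elements of $D$, and finitely many integral linear equations and inequalities $\ge$ which they satisfy, the elements can be written as integral combinations of a frame so that the equations and inequalities hold in each coordinate. Hence every frame begins a sequence of successive refinements whose inductive limit is $D$. We call such a sequence \emph{exhausting}.
\item An element of $I(e)$ which is strictly positive on $I(e)^*\setminus\{0\}$ is positive, and $I(e)\otimes\QQ$ has dense image in the affine functions on the state space of $(I(e),e)$.
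\item A state $\tau$ of $(I(e),e)$ is extreme if and only if
\[
\min\{\tau(x),\tau(y)\}=\sup\{\tau(z)\mid 0\le z\le x,y\}\qquad(x,y\in I(e)^+).
\]
\end{enumerate}

Let $\II_n\subset\II_n^\sim$ be the ideal of functions vanishing at $0$. Let $\Lambda$ be the full subcategory of $\KK$ with objects $\CC$, $S\CC$, $\II_n$ and $S\II_n$, $n\ge2$. A \emph{$\Lambda$-module} $G$ is an additive contravariant functor from $\Lambda$ to abelian groups; we identify it with the direct sum of its values $G_0$, $G_1$, $G_{0,n}$, $G_{1,n}$, and put $G_*=G_0\oplus G_1$. It is \emph{exact} if the Bockstein sequences
\[
G_k\xrightarrow{\ n\ }G_k\xrightarrow{\ \rho\ }G_{k,n}\xrightarrow{\ \beta\ }G_{k+1}\xrightarrow{\ n\ }G_{k+1}
\]
are exact. The basic example is total $\K$-theory, $\uK(A)=\KK(-,A)$ (\cite{dl}).

\begin{defn}\label{adm}
An \emph{admissible system} consists of the following data.

\smallskip\noindent
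\emph{$\K$-theory.} A dimension group $D$, a countable $\Lambda$-module $G$, a surjection $x\mapsto\bar x$ from $G_0$ to $D$ with kernel $\tor G_0$, and an exact submodule $G(J)$ for each order ideal $J$ of $D$, such that
\begin{enumerate}[(i)]
\item $J\mapsto G(J)$ preserves arbitrary sums and finite intersections, $G(D)=G$, and the image of $G_0(J)$ in $D$ is $J$;
\item no principal ideal has a nonzero positive homomorphism into $\ZZ$.
\end{enumerate}
An element $x\in G$ with component $x_0\in G_0$ is called positive if $\bar x_0\ge0$ and $x\in G(I(\bar x_0))$.

\smallskip\noindent
\emph{Traces.} An inverse system of topological cones $T_I$, indexed by the principal ideals, and continuous linear maps $r_I:T_I\to I^*$ which commute with restriction and vanish only at $0$. We write $\tau(x)$ for $r_I(\tau)(x)$ and require that
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item for some dimension group $D'$ and some isomorphism $J\mapsto J'$ between the lattices of order ideals of $D$ and $D'$, the system $(T_I)$ is isomorphic to $((I')^*)$;
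\item each $r_I$ is surjective and maps extreme rays to extreme rays;
\item if $I\subset I(e)$ and $\tau\in T_I$ is bounded on $\{z\in I\mid0\le z\le e\}$, then $\tau$ is the restriction of an element of $T_{I(e)}$.
\end{enumerate}
Let $E_I$ be the space of continuous linear functions on $T_I$, and $Q_I$ its quotient by the closed real span of the image of $I$.

\smallskip\noindent
\emph{Unitaries.} A direct system of extensions of abelian groups, indexed by the principal ideals,
\begin{equation}\label{next}
0\longrightarrow Q_I\xrightarrow{\ \lambda\ }N_I\longrightarrow G_1(I)/\tor G_1(I)\longrightarrow0,
\end{equation}
with the natural connecting maps at both ends.

\smallskip\noindent
\emph{Scale.} A hereditary, upward directed set $\Sigma\subset G_0^+$ whose image generates $D$ as an order ideal.
\end{defn}

Condition (iii) involves the cones alone, and says that they are those of an AF algebra; see \cite{mr} for an axiomatic study of the traces of AF algebras. For $e\ne0$ it makes
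\[
T(e)=\{\tau\in T_{I(e)}\mid\tau(e)=1\}
\]
a metrizable Choquet simplex, and $E_{I(e)}=\Aff T(e)$ a Banach space with order unit $e$.

A \emph{block} is one of the algebras \eqref{blocks}. Each block $B$ has a character $\ev$ whose kernel $P$ is $\KK$-equivalent to $0$, $S\CC$, $\II_n$ or $S\II_n$, respectively. So $B$ is $\KK$-equivalent to $\CC\oplus P$. We call $\ev_*:\K_0(B)\to\ZZ$ the \emph{rank}. Projections over $B$ are classified by their $\K_0$-classes, which are $0$ and the classes of positive rank. The centre of $B$ is $C(X)$ for a path connected space $X$, and $\Aff T(B)=C(X,\RR)$. The rank of a class or a homomorphism between blocks is the rank of the image of $[1]$. We also write $\ev$ for the composite $B\to\CC\to B'$.

The following is a form of a lifting result of Dadarlat and Gong (\cite{dg}).

\begin{lem}\label{kk}
For each block $B$ there is $M$ with this property: if $B'$ is a block and $\alpha\in\KK(B,B')$, then $\alpha\in[\phi]+\ZZ[\ev]$ for a homomorphism $\phi:B\to B'\otimes\cK$ of rank at most $M$.
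\end{lem}

\begin{proof}
We have $\KK(B,B')=\K_0(B')\oplus\KK(P,B')$. Modulo $\ZZ[1]$, the first coordinate can be corrected by adding $\ev(\cdot)p$ with $p$ of rank one. It remains to realize the second. For $B=C(\TT)$ it is given by a unitary of $B'$.

For $B=\II_n^\sim$, the group $\KK(P,B')$ is an extension of $\K_1(B')[n]$ by $\K_0(B')/n$. The subgroup is realized by the character at $1$ times a projection of rank at most $n$. The quotient is zero unless $B'=\II_m^\sim$. In that case it has order $g=\gcd(m,n)$ and is generated by the inclusion $\II_n^\sim\subset M_{n/g}(\II_m^\sim)$.

For $B=C(Y_n)$ we have an extension of $\K_0(B')[n]$ by $\K_1(B')/n$. The subgroup is realized by restricting to the $1$-skeleton and using a unitary of $B'$. The quotient is realized by cellular maps $Y_m\to Y_n$.
\end{proof}

\section{The invariant}

Let $A$ be an AHD algebra with the ideal property. For the ideal $I$ generated by a projection $p$, let $T_I$ be the cone of densely finite lower semicontinuous traces on $I$. Then $E_I=\Aff T(pAp)$.

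For a unital algebra $B$, let $N(B)$ be the quotient of $U_\infty(B)/\overline{DU_\infty(B)}$ by the closure of its torsion subgroup, where $DU_\infty$ is the commutator subgroup. By \cite{th2}, the group $U_\infty(B)/\overline{DU_\infty(B)}$ is a split extension of $\K_1(B)$ by the quotient of $\Aff T(B)$ by the closed image of $\K_0(B)$. Hence $N_I=N(pAp)$ fits in a sequence \eqref{next}, with $\lambda(\hat a)=[e^{2\pi ia}]$. Inner automorphisms act trivially on $N$, and full corners induce isomorphisms, so $N_I$ is a functor of $I$.

Together with $G=\uK(A)$, its Dadarlat--Gong order (\cite{dg}) and the scale, these data form the invariant $\Inv(A)$ of \cite{gjl1}, \cite{gjl2}. We have only indexed them by ideals instead of projections; $N_I$ is denoted there by $U(pAp)/\widetilde{SU}(pAp)$. The main theorem of \cite{gjl1} states that two AHD algebras with the ideal property are isomorphic if their invariants are.

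\begin{prop}\label{nec}
Put $D=\K_0(A)/\tor\K_0(A)$. The ideals of $A$ correspond to the order ideals of $D$, and with $G(J)=\uK(J)$ the invariant $\Inv(A)$ satisfies Definition \ref{adm}, except possibly for \textup{(ii)}. Condition \textup{(ii)} holds if and only if $A$ is $\cZ$-stable.
\end{prop}

\begin{proof}
Write $A\otimes\cK=\varinjlim A_n$ with $A_n=\bigoplus_iB_{n,i}\otimes\cK$. Taking ranks exhibits $D$ as a limit of groups $\ZZ^{k_n}$. A nonzero projection over a block is full. So, by the ideal property, an ideal $J$ is the limit of the sums $A_n(J)$ of those summands which are mapped into $J$. This gives the correspondence of ideals. As $A_n(J)$ is a direct summand, $\uK(J)\to\uK(A)$ is injective. An element of $\uK(J)\cap\uK(J_1)$ is eventually supported in $A_n(J)\cap A_n(J_1)$, and a summand mapped into $J+J_1$ is eventually mapped into $A_n(J)+A_n(J_1)$. This and continuity give (i). The description of the order and the properties of the scale follow from the classification of projections over blocks.

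Choose countable dense rational subspaces of the spaces $C(X_{n,i},\RR)$ which contain the constants and are respected by the connecting maps. Give each the strict order. They are dimension groups, and so is the limit $D'$ of their direct sums. Its order ideals correspond to those of $D$, and a positive functional on $I'$ is a compatible family of traces on the algebras $A_n(I)$. This is (iii).

A functional in $I^*$ is induced on each $A_n(I)$ by a trace, and a cluster point of these traces induces it on $I$. So $r_I$ is surjective. Next, regard $D$ as a subgroup of $D'$. If $x,y\in D^+$, $w\in D'$ and $0\le w\le x,y$, then
\begin{equation}\label{mixed}
w\le z\le x,y\quad\text{for some }z\in D^+;
\end{equation}
one takes the blockwise minimum of $x$ and $y$ at a late stage. By (F3), applied to $D'$ and to $D$, this completes the proof of (iv). For $\tau$ as in (v) and positive $w\in I(e)'$, put
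\[
\tilde\tau(w)=\sup\{\tau(w_1)\mid w_1\in I',\ 0\le w_1\le w\}.
\]
This is additive by Riesz decomposition and finite by \eqref{mixed}. It defines the required extension.

Suppose that $\chi:I([p])\to\ZZ$ is positive and nonzero. At each late stage $p$ has rank between $1$ and $\chi[p]$ in some summand. So the algebras $pA_np$ have unital representations of bounded dimension, and their limit has a finite dimensional representation. Thus $A$ is not $\cZ$-stable. Conversely, (ii) excludes elementary subquotients, since the rank in such a subquotient would give a homomorphism $\chi$. By \cite{rt}, a separable algebra of finite nuclear dimension is $\cZ$-stable if it has no elementary or purely infinite simple subquotient and its primitive ideal space has a basis of compact open sets. This applies to $A$, whose subquotients are AHD and whose ideals are generated by projections.
\end{proof}

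\section{Decomposition lemmas}

Fix an admissible system until the end of Section 6. This section deals with its $\K$-theory.

\begin{lem}\label{div}
For every $M$, every frame has a refinement whose nonzero multiplicities are at least $M$. Every nonzero $e\in D^+$ is a sum of $M$ positive elements each of which generates $I(e)$.
\end{lem}

\begin{proof}
Take an exhausting sequence. If $e_i$ had a coordinate between $1$ and $M$ at infinitely many stages, a limit of these coordinates along an ultrafilter would contradict (ii). For the second statement, write each nonzero multiplicity of $e$ as a sum of $M$ positive integers.
\end{proof}

Let $\mathcal P$ be the class of finite direct sums of copies of $S\CC$, $\II_n$ and $S\II_n$. The groups $\K_*(P)$, $P\in\mathcal P$, are the finitely generated graded groups with finite even part; we call them \emph{small}. By Yoneda's lemma, a $\Lambda$-map $\uK(P)\to G(J)$ is the choice of one element of $G_1(J)$, $G_{0,n}(J)$ or $G_{1,n}(J)$ for each summand. Exactness and (i) therefore give the following.
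\begin{enumerate}[(G1)]
\item Every graded map $\K_*(P)\to G_*(J)$ lifts to a $\Lambda$-map. A $\Lambda$-map which vanishes on $\K_*(P)$ is zero on the summands $S\CC$, and is given by elements $\rho(c)$, $c\in G_*(J)$, on the others.
\item A $\Lambda$-map $\uK(P)\to G(J_1+J_2)$ is a sum of maps into $G(J_1)$ and $G(J_2)$. The same holds for graded maps from small groups into $G_*(J_1+J_2)$.
\item If $J_1\subset J_2$, then $G_*(J_1)$ is pure in $G_*(J_2)$, since $G_*(J_1)/n\to G_*(J_2)/n$ is injective for all $n$.
\end{enumerate}

\begin{defn}
A \emph{model} is a frame $(e_i)$ together with objects $P_i\in\mathcal P$ and $\Lambda$-maps $\theta_i:\uK(\CC\oplus P_i)\to G(I_i)$ such that $\overline{\theta_i[1]}=e_i$. We write $\theta=\sum_i\theta_i$. A \emph{morphism} of models is a refinement together with classes $\gamma_{ji}\in\KK(\CC\oplus P_i,\CC\oplus P'_j)$ of rank $a_{ji}$, zero when $a_{ji}=0$, such that $\theta=\theta'\gamma$.
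\end{defn}

\begin{lem}\label{cover}
Let a model be given.
\begin{enumerate}[\upshape(a)]
\item Every refinement of its frame underlies a morphism.
\item If $c\in G_*(I(e_F))$, there is a morphism such that $c=\theta'(c')$ with $c'$ supported on the descendants of $F$. If $c\in\tor G_0$, all ranks of $c'$ can be taken to be zero.
\item There is a morphism to a model in which each $P'_j$ has at most one summand.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose lifts $\theta'_j[1]\in G_0(I'_j)$ of the $e'_j$. The element $\theta_i[1]-\sum_ja_{ji}\theta'_j[1]$ of $G_0(I_i)$ has finite order, so it is the image of the generator of $\K_0(S\II_n)$ under a $\Lambda$-map into $G(I_i)$. By (G2), this map and the restriction of $\theta_i$ to $\uK(P_i)$ are sums of maps into the modules $G(I'_j)$ with $a_{ji}>0$. Let $P'_j$ contain a copy of $P_i\oplus S\II_n$ for each such $i$, and let these maps define $\theta'_j$. Let $\gamma_{ji}$ be the inclusion on $P_i$ and send $[1]$ to $a_{ji}[1]$ plus the generator.

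(b) By (F1) and (a) we may assume that the image in $D$ of the even part of $c$ is an integral combination of the $e_i$, $i\in F$; we use the zero combination if that image is zero. After subtracting the same combination of the $\theta_i[1]$, we are left with an element in the image of a small group. Distribute this group over the indices in $F$ by (G2), and enlarge the $P_i$ accordingly.

(c) If $P_i$ has $k>1$ summands, write $e_i$ as a sum of $k$ positive generators of $I_i$. Lift these to elements of $G_0(I_i)$ with sum $\theta_i[1]$, and give one summand to each.
\end{proof}

The next lemma is Shen's criterion for models. Its counterpart for $\K_*$ is due to Elliott (\cite{ell}). The last step of the proof, in which an error $\rho(c)$ is absorbed after a further refinement, follows Eilers and Toms (\cite{et}).

\begin{lem}\label{kill}
Every model admits a morphism $\gamma$ which annihilates the kernel of $\theta$ on $\K_*$.
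\end{lem}

\begin{proof}
By (F1) and Lemma \ref{cover}(a), a first morphism takes the kernel to elements of rank zero. It therefore suffices to annihilate the kernel $R$ of $\theta$ on $\bigoplus_i\K_*(P_i)$.

The ideals $I_i$ and $0$ generate a finite distributive lattice. List its nonzero join-irreducible elements as $J_1,\dots,J_l$, smaller ideals first. By (G2), the restriction of $\theta$ factors as
\begin{equation}\label{fact}
\bigoplus_i\K_*(P_i)\xrightarrow{\ v\ }\bigoplus_kH_k\xrightarrow{\ \sum u_k\ }G_*,
\end{equation}
where $H_k$ is small, $u_k(H_k)\subset G_*(J_k)$, and $v_{ki}=0$ unless $J_k\subset I_i$.

Suppose that the components of $v(R)$ with index greater than $k$ vanish, and let $R_k$ be its projection to $H_k$. The ideal $J=J_k\cap(J_1+\dots+J_{k-1})$ is the sum of those $J_h$, $h<k$, which lie in $J_k$. By (i), $u_k(R_k)\subset G_*(J)$. By purity, some graded map $u:H_k\to G_*(J)$ agrees with $u_k$ on $R_k$. Then $u_k-u$ factors through $H_k/R_k$, and $u$ is a sum of maps into the groups $G_*(J_h)$ just mentioned. Replace $H_k$ by $H_k/R_k$ and add a copy of $H_k$ to each of these $H_h$. We obtain a factorization \eqref{fact} in which the $k$th component of $v(R)$ vanishes too. By descending induction we reach $v(R)=0$.

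Choose $x_k\in J_k^+$ with $u_k(H_k)\subset G_*(I(x_k))$. If $J_k\subset I_i$, then $x_k$ is dominated by a multiple of $e_i$. So there is a refinement $(e'_j)$ in which each $x_k$ has nonnegative coordinates, supported on the descendants of every such $i$. Distribute $H_k$ over this support by (G2), and lift to $\Lambda$-maps by (G1). This produces a model $\theta'$ on $(e'_j)$ and classes $\gamma_{ji}$, with the correct ranks and supports, such that $\gamma(R)=0$ and $\theta'\gamma=\theta$ on each $\K_*(P_i)$.

On $\uK(\CC\oplus P_i)$, the difference $\theta-\theta'\gamma$ is now given by a torsion element of $G_0(I_i)$ on $\CC$, and by elements $\rho(c)$ with $c\in G_*(I_i)$ on the summands $\II_n$ and $S\II_n$. By Lemma \ref{cover}(b), after composing with a further morphism, all these elements $c$ and the torsion element have preimages supported on the descendants of $i$, the latter of rank zero. Add the corresponding classes to $\gamma$. This changes neither the ranks nor the map on $\K_*(P_i)$, and the result is a morphism.
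\end{proof}

\section{Traces}

\subsection{Partitions}

We first put $D$ and $D'$ inside one dimension group. Let
\[
V=(D\oplus D')\otimes\QQ,\qquad V(J)=(J\oplus J')\otimes\QQ.
\]
The map $J\mapsto V(J)$ preserves sums and finite intersections. For principal $I$ there is a natural map $V(I)\to E_I$ with dense range, which we suppress from the notation. Let $V(I)^{++}$ consist of the elements of $V(I)$ which are strictly positive on $T_I\setminus\{0\}$, and let $V^+$ be the union of these sets.

\begin{lem}\label{V}
$(V,V^+)$ is a dimension group and $D^+\subset V^+$. Each $V(I)$ is an order ideal, on which the elements of $T_I$ are positive.
\end{lem}

\begin{proof}
We have $V(I)^{++}+V(J)^{++}\subset V(I+J)^{++}$, so $V^+$ is a proper unperforated cone. It clearly contains $D^+$. An element $w\in V(J)^{++}\cap V(I)$ lies in $V(L)$ for a principal ideal $L\subset I\cap J$. If $L\ne J$, some nonzero element of $T_J$ restricts to zero on $L$, which is impossible. So $J\subset I$, and the last assertion follows.

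Let $f_1+f_2=g_1+g_2$ with $f_a\in V(I_a)^{++}$ and $g_b\in V(J_b)^{++}$. Then $I_1+I_2=J_1+J_2$. By distributivity, $f_a=h_{a1}+h_{a2}$ with $h_{ab}\in V(I_a\cap J_b)$. The element $g_1-h_{11}-h_{21}$ lies in $V(J_1\cap J_2)=\sum_aV(I_a\cap J_1\cap J_2)$, so we may correct $(h_{ab})$ to have column sums $g_b$ as well. Choose principal ideals $L_{ab}\subset I_a\cap J_b$ with $h_{ab}\in V(L_{ab})$. By density there are $u_{ab}\in L'_{ab}\otimes\QQ$ such that $h_{ab}-u_{ab}$ lies in $V(L_{ab})^{++}$ and is as small as we wish. The row and column sums of $(u_{ab})$ are then positive in $D'\otimes\QQ$ by (F2). Hence they are the row and column sums of a positive matrix $(u'_{ab})$. The matrix $(u'_{ab}+h_{ab}-u_{ab})$ is a positive refinement of the given equation.
\end{proof}

A \emph{partition} of a frame $(e_i)$ consists of disjoint finite sets $S_i$, with union $S$, and elements $f_s\in V^+$ such that $\sum_{s\in S_i}f_s=e_i$. Let $1_i$ and $1_F$ be the indicator functions of $S_i$ and $\bigcup_{i\in F}S_i$. For $v\in\RR^S$ supported on the latter set (briefly, on $F$) put
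\[
\psi(v)=\sum_sv(s)f_s\in E_{I(e_F)}.
\]
Suppose that a refinement also carries a partition. A \emph{kernel} is a positive linear map $\xi:\RR^S\to\RR^{S'}$ with $\xi(1_i)=\sum_ja_{ji}1_j$. Its \emph{defect} is the family of maps
\[
\psi-\psi'\xi:\RR^{S_i}\longrightarrow\Aff T(e_i).
\]
The norm of the defect is the largest of their operator norms, for the supremum norms on both sides. It is subadditive under composition of kernels. A kernel with zero defect is \emph{exact}, and following a kernel by an exact one does not change its defect.

Subdividing the $f_s$ gives an exact kernel over the same frame. By Riesz decomposition, any two partitions have a common subdivision. Likewise, if $0\le w\le\sum c_ie_i$ with $w\in V$ and integers $c_i\geq0$, then
\begin{equation}\label{hit}
w=\psi(v)\quad\text{with}\quad0\le v\le\textstyle\sum c_i1_i
\end{equation}
after a subdivision.

Here is a way to construct exact kernels over any refinement. By (F1) in $V$, there are a frame $(g_t)$ in $V$ and nonnegative coordinates $t(f_s)$, $t(e'_j)$ of the elements $f_s$, $e'_j$ such that $\sum_{s\in S_i}t(f_s)=\sum_ja_{ji}t(e'_j)$ for all $i$ and $t$. A \emph{coupling} for $t$ is a nonnegative matrix $(H_{js})$ with
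\begin{equation}\label{coupling}
\sum_jH_{js}=t(f_s),\qquad\sum_{s\in S_i}H_{js}=a_{ji}t(e'_j).
\end{equation}
One always exists: for each $i$, take the product of the two marginals divided by their common total, or zero if that total is zero. Given a coupling $H^t$ for each $t$, partition $e'_j$ into the nonzero elements $f'_{j,t}=t(e'_j)g_t$ and put
\begin{equation}\label{exact}
\xi(v)(j,t)=\frac1{t(e'_j)}\sum_sv(s)H^t_{js}.
\end{equation}
By \eqref{coupling} this is an exact kernel.

\subsection{A local property}

\begin{lem}\label{local}
Let a partitioned frame be given, let $v$ be supported on $F$, and suppose that $\psi(v)$ is strictly positive on $T(e_F)$. For every $\eta>0$ there are a partitioned refinement and a kernel $\xi$, with defect of norm less than $\eta$, such that $\xi(v)\ge0$.
\end{lem}

\begin{proof}
Put $e=e_F$. After scaling $v$ and decreasing it slightly, we may assume that $v$ is rational, $\|v\|\le1$, and $\psi(v)>2\epsilon$ on $T(e)$ for a rational $\epsilon>0$. Put $v_0=v-\epsilon1_F$, and fix an integer $R\ge|F|/\epsilon$. Fix an exhausting sequence. We denote its $m$th term by $(e'_j)$ and the multiplicities by $a_{ji}$, suppressing $m$, and put $a_j=\sum_{i\in F}a_{ji}$.

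\smallskip\noindent
\emph{Step 1. For rational $\delta>0$ and all large $m$, there is an exact kernel $\xi$ such that the set $\mathcal B$ of points $(j,t)$ at which $\xi(v)<0$ satisfies}
\begin{equation}\label{bad}
\sum_{(j,t)\in\mathcal B}a_jf'_{j,t}\le\frac\delta\epsilon\,e.
\end{equation}

For $\tau\in T(e)$ consider the couplings \eqref{coupling} with $\tau$ in place of $t$, using only $i\in F$ and the descendants $j$ of $F$. Put
\[
d_m(\tau)=\min_H\sum_j\Big(\sum_sv_0(s)H_{js}\Big)^-,
\]
where $x^-=\max\{-x,0\}$. By linear programming duality, this minimum is the maximum of finitely many rational linear forms in the marginals. So $d_m$ is continuous and convex. The sequence $(d_m)$ decreases: if $e'_j=\sum_kb_{kj}e''_k$, one distributes the $j$th row of $H$ among the indices $k$ in the proportions $b_{kj}\tau(e''_k)/\tau(e'_j)$.

Let $\tau$ be extreme, and choose $c_i\in\RR$ with $c_i\tau(e_i)=\sum_{s\in S_i}v_0(s)\tau(f_s)$. The product coupling gives
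\[
d_m(\tau)\le\sum_j\Big(\sum_{i\in F}a_{ji}c_i\Big)^-\tau(e'_j).
\]
We claim that the right side tends to $(\sum_ic_i\tau(e_i))^-$, which is $0$. Both expressions are homogeneous and $1$-Lipschitz in $(c_i)$, so it suffices to prove the convergence for integers $c_i$. Put $x=\sum c_ie_i$. By (iv) and (F3), there is $y\in I(e)$ with $y\ge0$, $y\ge-x$ and $\tau(y)$ arbitrarily close to $\tau(x)^-$. For large $m$ these inequalities hold in each coordinate, and then the right side lies between $\tau(x)^-$ and $\tau(y)$. This proves the claim.

Thus the upper semicontinuous convex function $\inf_md_m$ vanishes at the extreme points. It vanishes everywhere by Bauer's maximum principle, and Dini's theorem gives $d_m<\delta$ for large $m$. For such $m$, each of the linear forms above, evaluated at the elements $f_s$ and $e'_j$ of $V$, is at most $\delta e$ in $V$. Choose the frame $(g_t)$ so that these inequalities hold in every coordinate. For each $t$ take a minimizing coupling on $F$, and any coupling for the other $i$. The kernel \eqref{exact} then satisfies
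\[
\sum_j\xi(v_0)(j,t)^-\,t(e'_j)\le\delta\,t(e)\qquad\text{for all }t.
\]
On $\mathcal B$ we have $\xi(v_0)(j,t)<-\epsilon a_j$. Multiplying by $g_t$ and summing gives \eqref{bad}.

\smallskip\noindent
\emph{Step 2. Correction on $\mathcal B$.}
For $i\in F$, let $s_i$ be a point at which $v$ attains its maximum on $S_i$. The element $\sum_{i\in F}(v(s_i)-2\epsilon)e_i$ is strictly positive on $T(e)$. By (iv) it is strictly positive on all states of $I(e)$. So, by (F2), for large $m$ we have
\[
\sum_{i\in F}a_{ji}v(s_i)\ge2\epsilon a_j\qquad\text{for all }j.
\]
For $i\in F$, call the pair $(j,i)$ \emph{heavy} if $a_j\le Ra_{ji}$. Define a kernel $\tilde\xi$ by
\[
\tilde\xi(x)(j,t)=a_{ji}x(s_i)\qquad\big(x\in\RR^{S_i},\ (j,t)\in\mathcal B,\ (j,i)\text{ heavy}\big),
\]
and let it agree with $\xi$ in all other cases. For fixed $j$, the pairs with $i\in F$ which are not heavy have total multiplicity at most $|F|a_j/R\le\epsilon a_j$. So on $\mathcal B$ we have $\tilde\xi(v)\ge2\epsilon a_j-2\epsilon a_j=0$, and hence $\tilde\xi(v)\ge0$ everywhere. The defect of $\tilde\xi$ is zero for $i\notin F$. For $i\in F$ and $x\in\RR^{S_i}$,
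\begin{equation}\label{defect}
|\psi(x)-\psi'\tilde\xi(x)|\le2\|x\|w_i\ \text{ on }T(e_i),\qquad
w_i=\sum_{\substack{(j,t)\in\mathcal B\\(j,i)\text{ heavy}}}a_{ji}f'_{j,t}.
\end{equation}

\smallskip\noindent
\emph{Step 3. Given $\sigma_i\in T(e_i)$ for $i\in F$, all $\sigma_i(w_i)$ can be made arbitrarily small.}
Represent $\sigma_i$ by a probability measure on the extreme points of $T(e_i)$. Write $\sigma_i=\sigma'+\sigma''$, where $\sigma'$ is the integral over the closed set
\[
\Omega=\{\tau\in T(e_i)\mid\tau(z)\le2R\text{ whenever }z\in I_i\text{ and }0\le z\le e\}.
\]
By (v), $\sigma'$ extends to $I(e)$. So \eqref{bad} shows that $\sigma'(w_i)$ is at most a fixed multiple of $\delta$.

If $\tau\notin\Omega$ is extreme, then (iv) and (F3) give
\[
\sup\{\tau(z)\mid z\in D,\ 0\le z\le2Re_i,\ z\le e\}=2R.
\]
The elements $z$ here form a countable upward directed set. By monotone convergence, one of them makes $\sigma''(2Re_i-z)$ as small as we please. For large $m$, it has coordinates $0\le z_j\le\min\{2Ra_{ji},a_j\}$. If $(j,i)$ is heavy, then $2Ra_{ji}-z_j\ge Ra_{ji}$. Therefore $Rw_i\le2Re_i-z$, and $\sigma''(w_i)$ is small too. Thus it suffices to choose $\delta$ and the elements $z$ first, and then to take $m$ large.

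\smallskip\noindent
\emph{Step 4. Conclusion.}
Consider all kernels $\xi$ with $\xi(v)\ge0$ into partitions of terms of the exhausting sequence. Their defects form a subset $\mathcal D$ of the Banach space $\bigoplus_i(\Aff T(e_i))^{S_i}$. This set is convex. Indeed, after composition with exact kernels, any two such kernels have the same partitioned frame as target, and then they can be averaged.

A bounded functional on $\Aff T(e_i)$ is a linear combination of two point evaluations, and finitely many points of $T(e_i)$ are dominated by a multiple of their average. So \eqref{defect} and Step 3 show that $0$ is in the weak closure of $\mathcal D$. By the Hahn--Banach theorem it is in the norm closure.
\end{proof}

\section{The range result}

A homomorphism $\phi:B\to B'\otimes\cK$ between blocks induces a positive map $\hat\phi:C(X,\RR)\to C(X',\RR)$ on affine functions, with $\hat\phi(1)$ the rank of $\phi$. The next lemma combines the approximation of Markov operators by homomorphisms (\cite{th1}, \cite{li}) with the adjustment of determinants used in \cite{nt}. We write $z$ for the canonical unitary of $C(\TT)$.

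\begin{lem}\label{realize}
Let $B$ be a block, and let $S,Z\subset X$ be finite. There is $M$ with the following property. Let $B'$ be a block, let $\alpha\in\KK(B,B')$ have rank $a\ge M$, let $h:X'\to[1,q]$ be continuous, and let $(\mu_u)_{u\in[1,q]}$ be a continuous path of probability measures on $S$. Then $\alpha=[\phi]$ for a homomorphism $\phi$ which has the evaluations at the points of $Z$ as direct summands and satisfies
\[
|\hat\phi(f)(y)-a\mu_{h(y)}(f)|\le M\|f\|\qquad(f\in C(X,\RR),\ y\in X').
\]
If $B=C(\TT)$, the class of $\phi(z)$ in $N(B')$ can be any prescribed lift of the class of $\alpha[z]$ modulo torsion.
\end{lem}

\begin{proof}
Let $d=n$ if $B=\II_n^\sim$, and $d=1$ otherwise. Evaluation at any point of $X$ has rank $d$ and class $d[\ev]$. We let $\phi$ be the direct sum of the homomorphism of Lemma \ref{kk}, the evaluations at $Z$, between $1$ and $d$ copies of $\ev$, and the maps $b\mapsto b\circ\omega_k\circ h$ for paths $\omega_1,\dots,\omega_p:[1,q]\to X$. We choose $p$ and the number of copies of $\ev$ so that the rank is $a$. Then $[\phi]=\alpha$, and $a-dp$ is bounded in terms of $B$ and $Z$.

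To choose the paths, cut $[1,q]$ into intervals on which $p\mu_u$ varies by at most $1$ in norm. At each endpoint choose $p$ points of $S$ whose counting measure is within $|S|$ of $p\mu_u$. Consecutive choices agree except for at most $2|S|+1$ points. Move those along paths in $X$ and keep the others fixed. Then $\|\sum_k\delta_{\omega_k(u)}-p\mu_u\|$ is bounded in terms of $|S|$, which gives the estimate.

If $B=C(\TT)$, replace one copy of $\ev$ by $z\mapsto e^{2\pi ig}$, where $g\in C(X',\RR)$. This preserves the $\KK$-class and the estimate, and adds $\lambda(g)$ to the class of $\phi(z)$.
\end{proof}

\begin{thm}\label{main}
The following are equivalent for a collection of data as in Definition \ref{adm}:
\begin{enumerate}[\upshape(a)]
\item it is an admissible system;
\item it is isomorphic to $\Inv(A)$ for a $\cZ$-stable AHD algebra $A$ with the ideal property.
\end{enumerate}
Consequently, $\Inv$ induces a bijection between the isomorphism classes of these algebras and those of admissible systems.
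\end{thm}

\begin{proof}
Proposition \ref{nec} shows that (b) implies (a), and the last statement follows from the equivalence and \cite{gjl1}. Assume (a).

\smallskip\noindent
\emph{The construction.}
Stage $n$ will consist of:
\begin{itemize}
\item a model in which each $\CC\oplus P_i$ is represented by a block $B_i$;
\item a partition of its frame, with $S_i$ identified with a subset of $X_i$;
\item for each block $B_i=C(\TT)$, a lift $\zeta_i\in N_{I_i}$ of the class of $\theta_i[z]$.
\end{itemize}
Put $A_n=\bigoplus_iB_i\otimes\cK$ and $C_n=\bigoplus_iC(X_i,\RR)$, and write $\psi_n(f)$ for $\psi(f|_S)$. Number the points of $S_i$ from $1$ to $|S_i|$, and extend the numbering to a continuous map $h_i:X_i\to[1,|S_i|]$. Piecewise linear interpolation, composed with the $h_i$, extends each $v\in\RR^S$ to a function $\tilde v\in C_n$.

We begin with the empty frame. As each stage is built, we fix countable dense subsets of $A_n$ and of each $\bigoplus_{i\in F}C(X_i,\RR)$, and call their members \emph{test elements}. The elements of $G_*(I_i)$ and of $\{w\in V\mid0\le w\le e_i\}$ are also test elements, attached to the index $i$. Each step below treats finitely many test elements, chosen so that every one is treated at all sufficiently late steps. Test elements of $A_k$ and $C_k$ are carried forward by the connecting maps, and their sets of indices are replaced by the descendants.

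Suppose that stage $n$ is given. Choose $\eta_n>0$ with $\eta_n\le\eta_{n-1}/2$, and $\delta_n>0$; further bounds on these, in terms of data already constructed, are imposed at the end of the proof. Choose finite sets $Z_i\subset X_i$ on which the components of the current test elements of $A_n$ attain their norms to within $1/n$. Let $M$ serve in Lemma \ref{realize} for all $(B_i,S_i,Z_i)$.

We now make a series of refinements. Whenever one of the model and the partition calls for a refinement, the other follows by Lemma \ref{cover}(a) or by an exact kernel.
\begin{enumerate}[(1)]
\item Apply Lemma \ref{kill}. Adjoin to the frame the $n$th term of a fixed enumeration of $D^+\setminus\{0\}$. Apply Lemma \ref{cover}(b) to the current test elements of $G_*$.
\item Apply Lemma \ref{local} successively to $f|_S$ for each current test function $f$, with set of indices $F$, for which $\psi_n(f)$ is strictly positive on $T(e_F)$. Take the defects so small that the remaining strict inequalities persist and the total is less than $\eta_n$.
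\item By Lemmas \ref{div} and \ref{cover}(c), pass to a model of blocks such that all nonzero multiplicities from stage $n$ are at least $M$ and $M/\eta_n$. Choose lifts $\zeta_j$ for its circle blocks.
\item For circle blocks $i$ and $j$ of the two stages, let $b_{ji}$ be the degree of $\gamma_{ji}$ on $\K_1$. Since the other blocks have finite $\K_1$,
\[
\zeta_i-\sum_jb_{ji}\zeta_j=\lambda(q_i)\quad\text{for some }q_i\in Q_{I_i}.
\]
Subdivide the partition so that \eqref{hit} holds for the current test elements of $V$, with $(c_j)$ the multiplicities of the frame element to which they are attached. By density of $V(I_i)$, we may also arrange that there are $g_i\in C_{n+1}$, supported on the descendants of $i$, with $\|q_i-\psi_{n+1}(g_i)\|<\delta_n$. The norm here is the quotient of the norm of $\Aff T(e_i)$.
\end{enumerate}
This defines stage $n+1$, a morphism $\gamma$ and a kernel $\xi$.

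For $a_{ji}>0$ apply Lemma \ref{realize} to $\gamma_{ji}$, to $h_j$, and to the piecewise linear path through the measures $x\mapsto\xi(x)(t)/a_{ji}$ on $S_i$, $t\in S'_j$. We get $\phi_n:A_n\to A_{n+1}$, of class $\gamma$, with
\begin{equation}\label{approx}
\big|\hat\phi_n(f)-\widetilde{\xi(f|_S)}\big|\le\eta_n\|f\|\,\hat\phi_n(1_i)\qquad(f\in C(X_i,\RR)),
\end{equation}
and with
\begin{equation}\label{det}
[\phi_n(z_i)]=\sum_jb_{ji}[z_j]+\lambda(g_i)
\end{equation}
for each circle block $i$. Let $A=\varinjlim(A_n,\phi_n)$.

\smallskip\noindent
\emph{Ideals} (cf.\ \cite{pa}).
An ideal $J$ of $A$ is the closure of the set of images of elements $b\in A_k$ which are mapped into $J$. Fix such an element and $\epsilon>0$. Approximating $b$ by a test element, we see that for large $n$ each component of its image in $A_n$ either has norm less than $\epsilon$, or is nonzero at a point of $Z_i$. In the second case the image of that component is full in every summand of $A_{n+1}$ descending from $i$. Then $B_i\otimes\cK$ is mapped into $J$. So $J$ is the limit of the sums of the summands which it contains. Hence $A$ has the ideal property, and the description of the invariant in the proof of Proposition \ref{nec} applies.

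\smallskip\noindent
\emph{$\K$-theory.}
By (1), the limit of the frames is $D$, and every nonzero principal ideal is some $I_i$. We identify the ideals of $A$ with those of $D$. The maps $\theta$ induce $\Lambda$-maps $\uK(I)\to G(I)$, natural in $I$, which by (1) are bijective on $\K_*$. They are isomorphisms by the five lemma. Passing to directed unions, we obtain an isomorphism $\uK(A)\to G$ which respects all ideals, and therefore the order.

\smallskip\noindent
\emph{Traces.}
For $f\in C(X_i,\RR)$ at stage $n$, the bound on the defect and \eqref{approx} give $|\psi_{n+1}\hat\phi_n(f)-\psi_n(f)|\le2\eta_n\|f\|e_i$. Now let $f\in C_k$ satisfy $|f|\le\sum c_i1_i$, where the sum is over indices with $e_i$ in a principal ideal $I$. Let $f_n$ be its image in $C_n$. Summing the preceding estimate over blocks shows that $\psi_n(f_n)$ converges in $E_I$, and that the limit $\Psi(f)$ satisfies
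\begin{equation}\label{tail}
|\Psi(f)-\psi_k(f)|\le4\eta_k\textstyle\sum c_ie_i.
\end{equation}
The map $\Psi$ is positive, natural in $I$, and compatible with the pairings with $\K_0$. So it extends to a contraction $E_I(A)\to E_I$. Its range is dense, by \eqref{hit} and \eqref{tail} applied to the test elements of $V$ at late stages.

Suppose that $f$ is a test function with set of indices $F$, and that $\Psi(f)$ is strictly positive on $T(e_F)$. Then (2) applies to $f_n$ for all large $n$. By \eqref{approx}, $f\ge-\eta_n\|f\|e_F$ on the traces of $A$. Letting $n\to\infty$, we get $f\ge0$ in $E_{I(e_F)}(A)$. By density of the test functions, $\Psi$ reflects the order. It is therefore an isometric order isomorphism $E_I(A)\to E_I$ for each $I$, and it identifies the cones $T_I$ and the spaces $Q_I$.

\smallskip\noindent
\emph{Unitaries.}
For $k\le n$, let $(b^{n,k}_{ji})$ be the product of the degree matrices from stage $k$ to stage $n$. The remaining bounds on the constants are
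\[
\delta_n\sum_j|b_{ji}^{n,k}|\le2^{-n}\quad(\text{all }k\le n\text{ and all }i),\qquad
4\eta_{n+1}\|g_i\|\le\delta_n\quad(i\text{ at stage }n).
\]
By \eqref{tail}, the elements $y_i=q_i-\Psi(g_i)\in Q_{I_i}$ of stage $n$ have norm at most $2\delta_n$. If $b_{ji}^{n,k}\ne0$, then $e_j\le e_i$, so $Q_{I_j}\to Q_{I_i}$ is contractive. For a circle block $i$ of stage $k$ we can therefore define
\[
\zeta_i^\infty=\zeta_i-\lambda\Big(\sum_{n\ge k}\sum_jb_{ji}^{n,k}y_j\Big).
\]
These lifts satisfy $\zeta_i^\infty=\sum_jb_{ji}\zeta_j^\infty+\lambda(\Psi(g_i))$, which is the relation \eqref{det}.

For principal $I$, take at each stage the direct sum of $Q_I$ and the free abelian group on the circle blocks with $e_i\in I$, and connect these groups by that relation. The limit maps to $N_I(A)$ by means of the $[z_i]$, and to $N_I$ by means of the $\zeta_i^\infty$. Both maps are isomorphisms of extensions by the five lemma, and both are natural in $I$.

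\smallskip\noindent
\emph{The scale.}
Choose an increasing cofinal sequence in $\Sigma$, and represent it by increasing projections $p_k\in A$ coming from finite stages. The closure of $\bigcup_kp_kAp_k$ is a full hereditary subalgebra. It is AHD, its ideals are generated by components of the $p_k$, and by cancellation its scale is $\Sigma$. The rest of the invariant is unchanged. The algebra is $\cZ$-stable by Proposition \ref{nec}.
\end{proof}

\begin{rem}
If $G_*$ is torsion free, all small groups in Section 4 may be replaced by their torsion free quotients. Only the blocks $C[0,1]$ and $C(\TT)$ then occur, and only the first if $G_1=0$. So the theorem also gives the range of the invariant for $\cZ$-stable A$\TT$ algebras, and for $\cZ$-stable AI algebras, with the ideal property.
\end{rem}

\section{An example}

Condition (v) is vacuous for simple algebras, and it holds whenever the maps $r_I$ are bijective, as they are in real rank zero. We show that it does not follow from the conditions proposed in \cite{gjl1}.

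\begin{prop}
There is a separable, unital, nuclear, stably finite, $\cZ$-stable $C^*$-algebra $A$ with the ideal property such that $\K_0(A)$ is a dimension group, $\K_1(A)=0$, and extreme tracial states of corners induce extreme states on $\K_0$, but $\Inv(A)$ is not the invariant of an AHD algebra with the ideal property.
\end{prop}

\begin{proof}
Let $B_0$ be a simple unital AI algebra with $\K_0(B_0)=\QQ$ and two extreme tracial states $\tau_1,\tau_2$. Their GNS representations are disjoint, so there are positive contractions $b_n$ with $\tau_1(b_n)<2^{-n-2}$ and $\tau_2(b_n)>3/4$. Let $B$ be the hereditary subalgebra of $B_0\otimes\cK$ generated by
\[
1\oplus\bigoplus_{n\ge1}2^{-n}(b_n-\tfrac14)_+.
\]
On $B$, the trace $\tau_1$ has finite norm $c$, while $\tau_2$ is unbounded. Let $\mathcal Q$ be the universal UHF algebra and put $A=B^\sim\otimes\mathcal Q$. Its only nontrivial ideal is $J=B\otimes\mathcal Q$, which contains a nonzero projection. So $A$ has the ideal property. The trace $\tau_1$ extends to a faithful trace on $A$ of norm $c$.

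We have $\K_1(A)=0$ and $\K_0(A)=\QQ^2$, where $(x,y)=x[1_{B_0}]+y[1_A]$. We claim that the nonzero positive elements are those with
\[
y\ge0,\qquad x+cy>0.
\]
Necessity follows from the faithful trace and the quotient map. Sufficiency is clear if $x\ge0$. If $0<-x<cy$, take a projection $q\in\mathcal Q\otimes\cK$ of trace $y$. By strict comparison, $B\otimes q(\mathcal Q\otimes\cK)q$ contains a projection of class $(-x,0)$. Its complement in $1\otimes q$ has class $(x,y)$. This order has interpolation: given strict inequalities, one first chooses an intermediate $y$, and then $x$ so that $x+cy$ lies strictly between the given values.

The extreme tracial states of $A$ are $\tau_1/c$ and the trace of $A/J$. They induce the two extreme states $x/c+y$ and $y$. This takes care of the full corners, and the $\K_0$-group of a nonzero corner of $J$ has only one state.

Finally, $\tau_2$ agrees with $\tau_1$ on $\K_0(J)$, so it is bounded by $c$ on the classes below $[1_A]$. It does not extend to $A$, being unbounded on $J$. Thus (v) fails, and Proposition \ref{nec} completes the proof.
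\end{proof}

\begin{thebibliography}{99}

\bibitem{aegl} Q. An, S. Eilers, G. Gong and Z. Liu, \emph{Subhomogeneity in the classification of real rank zero $C^*$-algebras}, arXiv:2411.02173.

\bibitem{dg} M. Dadarlat and G. Gong, \emph{A classification result for approximately homogeneous $C^*$-algebras of real rank zero}, Geom. Funct. Anal. \textbf{7} (1997), 646--711.

\bibitem{dl} M. Dadarlat and T. A. Loring, \emph{A universal multicoefficient theorem for the Kasparov groups}, Duke Math. J. \textbf{84} (1996), 355--377.

\bibitem{ehs} E. G. Effros, D. E. Handelman and C.-L. Shen, \emph{Dimension groups and their affine representations}, Amer. J. Math. \textbf{102} (1980), 385--407.

\bibitem{et} S. Eilers and A. S. Toms, \emph{Inductive limits of $\K$-theoretic complexes with torsion coefficients}, arXiv:math/0508578.

\bibitem{ell} G. A. Elliott, \emph{Dimension groups with torsion}, Internat. J. Math. \textbf{1} (1990), 361--380.

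\bibitem{gjl1} G. Gong, C. Jiang and L. Li, \emph{A classification of inductive limit $C^*$-algebras with ideal property}, arXiv:1607.07581.

\bibitem{gjl2} G. Gong, C. Jiang and L. Li, \emph{Hausdorffized algebraic $\K_1$ group and invariants for $C^*$-algebras with the ideal property}, arXiv:1905.12453.

\bibitem{gjlp} G. Gong, C. Jiang, L. Li and C. Pasnicu, \emph{A reduction theorem for AH algebras with ideal property}, arXiv:1607.07575.

\bibitem{go} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. \textbf{20}, Amer. Math. Soc., 1986.

\bibitem{li} L. Li, \emph{Simple inductive limit $C^*$-algebras: spectra and approximations by interval algebras}, J. Reine Angew. Math. \textbf{507} (1999), 57--79.

\bibitem{mr} M. Moodie and L. Robert, \emph{Cones of traces arising from AF $C^*$-algebras}, Doc. Math. \textbf{28} (2023).

\bibitem{nt} K. E. Nielsen and K. Thomsen, \emph{Limits of circle algebras}, Exposition. Math. \textbf{14} (1996), 17--56.

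\bibitem{pa} C. Pasnicu, \emph{Shape equivalence, nonstable $\K$-theory and AH algebras}, Pacific J. Math. \textbf{192} (2000), 159--182.

\bibitem{rt} L. Robert and A. Tikuisis, \emph{Nuclear dimension and $\cZ$-stability of non-simple $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4631--4670.

\bibitem{th1} K. Thomsen, \emph{Inductive limits of interval algebras: the tracial state space}, Amer. J. Math. \textbf{116} (1994), 605--620.

\bibitem{th2} K. Thomsen, \emph{Traces, unitary characters and crossed products by $\ZZ$}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995), 1011--1029.

\bibitem{vi} J. Villadsen, \emph{The range of the Elliott invariant of the simple AH-algebras with slow dimension growth}, $K$-Theory \textbf{15} (1998), 1--12.

\end{thebibliography}

\end{document}
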